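\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\depth}{depth}
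\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Quasi-K\"ahler $3$-manifold groups without formality]
{Quasi-K\"ahler groups and $3$-manifold groups, without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Malcev Lie algebras shared by quasi-K\"ahler groups
and fundamental groups of compact $3$-manifolds. No formality
hypothesis is made, and the $3$-manifold may be non-orientable or
have boundary. Only boundary projective planes are excluded, and
necessarily so. The classification follows from a sharp inequality:
outside five explicit families, the Malcev Lie algebra of a
quasi-K\"ahler group with first Betti number $n$ needs at least
$\max\{4,2n-4\}$ relations. As an application, we show that a
$3$-manifold group with the same finite quotients as a quasi-K\"ahler
group is itself quasi-projective.
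\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Quasi-K\"ahler groups and $3$-manifold groups}

A {\em quasi-K\"ahler manifold} is the complement $X=\ol X\setminus D$
of a normal crossings divisor in a compact, connected K\"ahler manifold.
Its fundamental group is called a quasi-K\"ahler group, and a
quasi-projective group when $\ol X$ is projective. How much can such
a group have in common with the fundamental group of a compact
$3$-manifold?

The K\"ahler case was settled by Dimca and Suciu \cite{DS} for closed
$3$-manifolds, and by Kotschick \cite{Ko13} in general. For
quasi-K\"ahler groups, Dimca, Papadima, and Suciu \cite{DPS} compared
the two classes through the Malcev completion $\m(G)$. They proved that,
if $M$ is closed and orientable, $\pi_1(M)$ is $1$-formal, and
$\m(\pi_1(M))$ is the Malcev completion of a quasi-K\"ahler group, then
$M$ has the same Malcev completion as $S^3$, $\#^k S^1\times S^2$, or
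$S^1\times\Sigma_g$. Here $\Sigma_g$ is the closed orientable surface
of genus $g$.

Later, Friedl and Suciu \cite{FS} restricted the quasi-projective
$3$-manifold groups, and Biswas and Mj \cite{BM} characterized them.
Those results assume that the group itself is quasi-projective, and
their proofs pass to finite covers. They do not apply when only the
Malcev completions are known to agree.

\subsection{Classification up to Malcev completion}

Write $F_k$ for the free group of rank $k$, set $\Pi_g=\pi_1(\Sigma_g)$,
and let $\tPi_g$ be the fundamental group of the oriented circle bundle
of Euler number $1$ over $\Sigma_g$. Our first theorem removes the
formality, closedness, and orientability hypotheses from
\cite[Theorem 1.1]{DPS}. Boundary spheres play no role, since they
can be capped off.

\begin{theorem}
\label{thm:main}
Let $M$ be a compact, connected $3$-manifold, no boundary component of
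which is a sphere or a projective plane. Then $\m(\pi_1(M))$ is
isomorphic to the Malcev completion of a quasi-K\"ahler group if and
only if it is isomorphic to the Malcev completion of
\begin{enumerate}
\item \label{main1}
$F_k$ $(k\ge 0)$, $\Z\times\Pi_g$, or $\tPi_g$ $(g\ge 1)$,
when $M$ is closed and orientable;
\item \label{main2}
$F_k$, $\Z\times F_k$ $(k\ge 1)$, or $\Pi_g$ $(g\ge 1)$,
in all other cases.
\end{enumerate}
\end{theorem}

Every entry in the two lists occurs. The groups $\tPi_g$ are the only
ones which are not $1$-formal, so we recover the theorem of \cite{DPS}.
The remaining hypothesis cannot be dropped: once boundary projective
planes are allowed, the Malcev completion of every finitely presented
group appears (Proposition \ref{prop:rp2}).

\subsection{Counting relations}

Call a Lie algebra {\em standard}\/ if it is the Malcev completion of one
of the groups listed in Theorem \ref{thm:main}. Let $r(G)$ be the minimal
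number of relations needed to present $\m(G)$. Standard algebras and
$3$-manifold groups as above both satisfy $r\le b_1$. The reason behind
Theorem \ref{thm:main} is that all other quasi-K\"ahler groups need about
twice as many relations.

\begin{theorem}
\label{thm:gap}
Let $G$ be a quasi-K\"ahler group, and set $n=b_1(G)$. If $\m(G)$ is not
standard, then $n\ge 3$ and
\[
r(G)\ge \max\{4,\,2n-4\}.
\]
This bound is attained for every $n\ge 3$. If $\m(G)$ is not standard and
$r(G)=2n-4$, then $\m(G)=\kk\rtimes\cc$, where $\kk$ and $\cc$ are free,
of ranks $2$ and $n-2$ in some order, and $\cc$ acts trivially on
$\kk/[\kk,\kk]$.
\end{theorem}

For K\"ahler groups, which are $1$-formal, lower bounds on the number of
relations were obtained by Amor\'os \cite{Am} from cup products and the
Castelnuovo--de Franchis theorem; see also Kotschick \cite{Ko12}.
In our setting the cup product may vanish identically. As in \cite{DPS},
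we rely on Arapura's description of characteristic varieties. When there
is no map onto a hyperbolic curve, we apply the Evans--Griffith syzygy
theorem to the Alexander matrix; the idea of drawing inequalities of
Castelnuovo--de Franchis type from that theorem is due to Pareschi and
Popa \cite{PaP}. When there is such a map, we count relations exactly.

\subsection{Profinite completions}

The Malcev completion sees only nilpotent quotients. Applying
Theorem \ref{thm:gap} to all finite-index subgroups at once, we obtain
a statement about the profinite completion, valid for every compact
$3$-manifold.

\begin{theorem}
\label{thm:prof}
Let $\pi$ be the fundamental group of a compact, connected $3$-manifold.
The following are equivalent.
\begin{enumerate}
\item \label{p1}
$\wh\pi\cong\wh G$, for some quasi-K\"ahler group $G$.
\item \label{p2}
$\pi$ is quasi-K\"ahler.
\item \label{p3}
$\pi$ is quasi-projective.
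\item \label{p4}
$\pi$ is virtually abelian, or it maps onto the fundamental group of an
orientable $2$-orbifold, with finite or virtually cyclic kernel.
\end{enumerate}
\end{theorem}

The equivalence of \eqref{p3} and \eqref{p4} is essentially the theorem of
Biswas and Mj. The new implication is \eqref{p1}$\Rightarrow$\eqref{p4},
in which $G$ need be neither quasi-projective nor residually finite.
For compact K\"ahler manifolds, the fact that fibrations over curves can
be read off the profinite completion is due to Hughes, Llosa Isenrich,
Py, Stover, and Vidussi \cite{HLPSV}.

\subsection{Organization of the paper}

Section \ref{sect:malcev} fixes our conventions on Malcev completions.
Sections \ref{sect:syz} and \ref{sect:pencils} contain the two relation
counts, which are combined in Section \ref{sect:gap} to prove
Theorem \ref{thm:gap}. Theorem \ref{thm:main} is proved in
Section \ref{sect:3m}, and Theorem \ref{thm:prof} in
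Section \ref{sect:prof}.

\section{Malcev completions and their relations}
\label{sect:malcev}

\subsection{Presentations}
\label{subsec:pres}

We refer to \cite{Qu, Su} for the basic theory. All Lie algebras are
pronilpotent, ideals are closed, and cohomology is continuous. Free
algebras and extensions of scalars are understood in the completed sense.

Let $G$ be a finitely presented group. Its Malcev Lie algebra has a
minimal presentation over $\Q$,
\begin{equation}
\label{eq:pres}
\m(G)=\langle x_1,\dots,x_n\mid \rho_1,\dots,\rho_r\rangle,
\end{equation}
where the $\rho_j$ have no linear terms, $n=\dim H^1(\m(G))=b_1(G)$, and
$r=r(G)=\dim H^2(\m(G))$. A pronilpotent Lie algebra is free if and only if
its $H^2$ vanishes. If $G=\pi_1(X)$, then
\begin{equation}
\label{eq:coh}
H^1(\m(G))=H^1(X,\Q),\qquad H^2(\m(G))\subseteq H^2(X,\Q),
\end{equation}
compatibly with cup products. In particular, $r(G)\le b_2(X)$.
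Let $q(G)$ be the rank of the cup-product map $\bigwedge^2H^1\to H^2$.
It equals the dimension of the span of the quadratic parts of the relators,
in any presentation of $\m(G)$ on $n$ generators.

If $N$ is a finitely generated normal subgroup of $G$, the kernel of
$\m(G)\surj\m(G/N)$ is the image of $\m(N)$. Killing elements of finite order
in $G$ does not change $\m(G)$. Finally, for a prime $p$, the algebra
$\m(G)\otimes\Q_p$ depends only on $\wh G$, functorially. Indeed, a finitely
generated subgroup of a unipotent group over $\Q_p$ has profinite closure,
so every homomorphism from $G$ to such a group extends continuously to $\wh G$.

\subsection{Curves}
\label{subsec:curves}

Let $C$ be a smooth, connected, complex algebraic curve with $\chi(C)<0$,
and set $\cc=\m(\pi_1(C))$. Put $\delta=1$ if $C$ is compact, and $\delta=0$
otherwise. We have $H^*(\cc)=H^*(C,\Q)$. By induction on the dimension, a
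finite-dimensional nilpotent $\cc$-module $V$ satisfies
\begin{equation}
\label{eq:euler}
H^{i}(\cc,V)=0\ \text{ for } i>1+\delta,\qquad
\sum\nolimits_i(-1)^i\dim H^i(\cc,V)=\chi(C)\dim V.
\end{equation}
If $V\ne0$, it has a trivial one-dimensional quotient, and so
$\dim H^2(\cc,V)\ge\delta$.

\begin{lemma}
\label{lem:commute}
Any two commuting elements of $\cc$, or of $\cc\otimes\Q_p$, are linearly
dependent. In particular, these algebras have trivial center.
\end{lemma}

\begin{proof}
Subalgebras of free Lie algebras are free, so it is enough to place the two
elements in a free subalgebra. If $\delta=0$, then $\cc$ is free. If
$\delta=1$, then $\cc=\langle x_1,y_1,\dots,x_g,y_g\mid\sum[x_i,y_i]\rangle$
with $g\ge2$, and the two elements lie in an ideal of codimension one.
After a symplectic change of generators, this is the ideal generated by
all generators but $x_1$. By elimination, it is free on $y_1$ and the elements
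$\ad(x_1)^jx_i$ and $\ad(x_1)^jy_i$, with $i\ge2$ and $j\ge0$.
\end{proof}

\subsection{Standard algebras}
\label{subsec:standard}

The five families of groups from Theorem \ref{thm:main} are quasi-projective.
They are realized by curves, by products of curves with $\C^*$, and by
complements of zero sections in line bundles of degree one. The K\"unneth
formula and the Gysin sequence give the following values.
\begin{equation}
\label{eq:table}
\begin{array}{c|ccccc}
 & F_k & \Pi_g & \Z\times F_k & \Z\times\Pi_g & \tPi_g\\ \hline
n & k & 2g & k+1 & 2g+1 & 2g\\
r & 0 & 1 & k & 2g+1 & 2g\\
q & 0 & 1 & k & 2g+1 & 0
\end{array}
\end{equation}
In each case, $H^1$ has a subspace of codimension at most one on which the
cup product has rank at most one: take the classes coming from the curve.

Central extensions of $\cc$ by $\Q$ are classified by $H^2(\cc)=\Q^\delta$.
Such an extension is therefore either $\Q\times\cc$ or, after rescaling the
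kernel, $\m(\tPi_g)$. In both cases it is standard.

\section{Alexander invariants and syzygies}
\label{sect:syz}

\subsection{The completed Alexander invariant}
\label{subsec:alex}

The first characteristic variety of $G$ is
\[
V_1(G)=\{\xi\in\Hom(G,\C^*)\mid H^1(G,\C_\xi)\ne0\}.
\]
Let $R$ be the rational group algebra of the maximal torsion-free abelian
quotient of $G$. Let $I\subset\Q G$ be the augmentation ideal, and $J$ the
kernel of $\Q G\to R$. The Alexander module is $I/JI$, and the Alexander
invariant $H_1(G,R)$ is the kernel of $I/JI\to R$. Near the trivial character,
and away from it, the support of $H_1(G,R)$ agrees with $V_1(G)$, up to
inversion. Denote by $\B$ the $I$-adic completion of $H_1(G,R)$. Thus,
$\B$ has finite length if and only if no positive-dimensional component of
$V_1(G)$ passes through $1$.

The module $\B$ can be computed from \eqref{eq:pres}. Let
$T=\Q\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$, with augmentation ideal
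$I_T$ and closed commutator ideal $J_T$. The completion of $\Q G$ is
$T/(\rho_1,\dots,\rho_r)$, and that of $R$ is
$S=T/J_T=\Q[[x_1,\dots,x_n]]$. Since $I_T$ is a free left $T$-module on the
$x_i$, we have $I_T/J_TI_T=S^n$. Since $\rho_j\in J_T$, the image in $S^n$ of
the two-sided ideal $(\rho_1,\dots,\rho_r)$ is the submodule generated by the
images of the $\rho_j$. Completion is exact, so $\B$ is the middle homology of
the complex
\begin{equation}
\label{eq:cx}
S^r\xrightarrow{\ \alpha\ }S^n\xrightarrow{\ \beta\ }S,
\qquad \beta=(x_1,\dots,x_n),
\end{equation}
where $\alpha$ sends the $j$-th basis vector to the class of $\rho_j$.
The entries of $\alpha$ lie in the maximal ideal.

The module $\ker\beta$ is minimally generated by the classes of the brackets
$[x_i,x_j]$, $i<j$, and applying $\ad x_i$ to a commutator multiplies its class
by $x_i$. In particular, if $\B=0$, the quadratic parts of the relators span
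all the $[x_i,x_j]$, and $\m(G)$ is abelian. The same description of $\B$ holds
over $\C$, for any presentation of $\m(G)\otimes\C$ on $n$ generators.

\subsection{A lower bound}

We use two results on the regular local ring $S$; see \cite[\S1.4 and \S9.5]{BH}.
The {\em acyclicity lemma}\/ says that a complex
$0\to L_\ell\to\dots\to L_0$ of finite free modules, with $\ell\le n$ and with
homology of finite length in positive degrees, is exact in positive degrees.
The {\em syzygy theorem}\/ of Evans and Griffith \cite{EG} says that a finitely
generated, non-free module $E$ with
$\depth E_{\mathfrak p}\ge\min\{k,\height\mathfrak p\}$ for all primes
$\mathfrak p$ has rank at least $k$.

\begin{prop}
\label{prop:syz}
Let $G$ be a finitely presented group with $n=b_1(G)\ge3$. Suppose no
positive-dimensional component of $V_1(G)$ passes through $1$. Then
$r(G)\ge2n-3$. If $n=r(G)=3$, then $\m(G)$ is abelian.
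\end{prop}

\begin{proof}
The modules $\B$ and $S/\beta(S^n)$ have finite length. Hence, at every
non-maximal prime, the sequence $S^r\to S^n\to S\to0$ is exact, and so it splits.
Let $E$ be the cokernel of the transpose of $\alpha$. The dual complex
\[
0\to S\to S^n\to S^r\to E\to0
\]
is then exact at every non-maximal prime, and $E$ is free of rank $r-n+1$ at
such primes. By the acyclicity lemma, the dual complex is exact. Its matrices
have entries in the maximal ideal, so it is a minimal free resolution of $E$.
Therefore $E$ is not free, and $\depth E=n-2$ by the Auslander--Buchsbaum
formula. The syzygy theorem, with $k=n-2$, gives $r-n+1\ge n-2$.

Now let $n=r=3$. The module $\ker\alpha$ is reflexive of rank one, hence free.
The acyclicity lemma, applied to $0\to\ker\alpha\to S^3\to S^3\to S$, yields
$\B=0$.
\end{proof}

\section{Pencils on quasi-K\"ahler manifolds}
\label{sect:pencils}

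In this section, $X$ is a quasi-K\"ahler manifold and $G=\pi_1(X)$.

\subsection{Hodge types}

The cohomology of $X$ carries a mixed Hodge structure, compatible with cup
products and with holomorphic maps that extend meromorphically to the
compactifications. The types occurring in $H^1(X)$ are $(1,0)$, $(0,1)$, and
$(1,1)$, and the first two occur equally often.

\begin{theorem}[Morgan {\cite[Theorem 9.4]{Mo}}]
\label{thm:morgan}
The algebra $\m(G)\otimes\C$ has a presentation on $b_1(G)$ generators, whose
bidegrees are the Hodge types of $H^1(X)$, with bihomogeneous relators of
bidegrees $(i,j)$, where $i,j\le2$.
\end{theorem}

In particular, if $H^1(X)$ is purely of type $(1,1)$, then all relators are
quadratic, and $r(G)=q(G)$.

\subsection{Admissible maps}

A holomorphic surjection $f\colon X\to C$ onto a smooth algebraic curve is
{\em admissible}\/ if it extends to a holomorphic map with connected fibers
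between smooth compactifications, possibly after blowing up the boundary of $X$.
We call $f$ a {\em pencil}\/ if moreover $\chi(C)<0$. Two pencils are identified
if they differ by an isomorphism of their targets.

\begin{theorem}[Arapura {\cite[Proposition V.1.7]{Ar}}]
\label{thm:arapura}
The assignment $f\mapsto f^*\Hom(\pi_1(C),\C^*)$ is a bijection from the pencils
on $X$ to the positive-dimensional components of $V_1(G)$ through $1$.
\end{theorem}

The next lemma is well known; compare \cite[Lemma 1.5]{No} and \cite[\S2]{BM}.

\begin{lemma}
\label{lem:fiber}
Let $f\colon X\to C$ be admissible, with generic fiber $F$. The image of
$\pi_1(F)$ in $G$ is a finitely generated normal subgroup. The quotient is the
fundamental group of the orbifold $C$ in which each point $z$ has order $\mu_z$,
the greatest common divisor of the multiplicities of the components of $f^{-1}(z)$.
\end{lemma}

\begin{proof}
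Off a finite set $P\subset C$, the map $f$ is a locally trivial fibration, whose
fiber $F$ is connected and of finite homotopy type. Thus $\pi_1(C\setminus P)$ is
the quotient of $\pi_1(X\setminus f^{-1}(P))$ by the image of $\pi_1(F)$. To
obtain $G$, we kill the meridians of the components of $f^{-1}(P)$. The meridian
of a component of multiplicity $m$ over $z$ maps to the $m$-th power of a small
loop around $z$.
\end{proof}

The orbifold group has the same Malcev completion $\cc$ as $\pi_1(C)$. We thus
get an exact sequence
\begin{equation}
\label{eq:ext}
0\to\kk\to\m(G)\to\cc\to0,
\end{equation}
where $\kk$ is a quotient of $\m(\pi_1(F))$. In particular, $H^1(\kk)$ is
finite-dimensional.

\subsection{An exact count}

Let $f$ be a pencil, and let $E_2^{i,j}=H^i(\cc,H^j(\kk))$ be the
Hochschild--Serre spectral sequence of \eqref{eq:ext}. Set
\[
x=-\chi(C),\qquad a=\dim H^1(\kk),\qquad h^i=\dim E_2^{i,1},\qquad
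e=\dim E_\infty^{0,2},
\]
and let $\epsilon\le\delta$ be the rank of $d_2\colon E_2^{0,1}\to E_2^{2,0}$.

\begin{prop}
\label{prop:count}
With $n=b_1(G)$ and $r=r(G)$, we have
\begin{align}
n&=1+x+h^0+(\delta-\epsilon),\label{eq:n}\\
r-n&=x(a-1)+h^2+e-1,\label{eq:rn}\\
r-(2n-4)&=(x-1)(a-2)+(a-h^0)+(h^2-\delta)+e+\epsilon.\label{eq:r2n}
\end{align}
If $\delta=0$ and $e=0$, then $\kk$ is free.
\end{prop}

\begin{proof}
We have $\dim E_\infty^{1,0}=b_1(C)=1+\delta+x$ and
$\dim E_\infty^{0,1}=h^0-\epsilon$, which gives \eqref{eq:n}. Next,
$\dim E_\infty^{2,0}=\delta-\epsilon$. Since $H^3(\cc)=0$, we have
$E_\infty^{1,1}=E_2^{1,1}$, and $h^1=xa+h^0+h^2$ by \eqref{eq:euler}. Hence
\[
r=(\delta-\epsilon)+(xa+h^0+h^2)+e.
\]
Subtracting \eqref{eq:n} once, and then twice, gives the other two formulas.

If $\delta=0$, the spectral sequence has only two columns, so $e$ is the
dimension of the space of $\cc$-invariants in $H^2(\kk)$. The action of $\cc$
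is locally nilpotent. Thus $e=0$ forces $H^2(\kk)=0$.
\end{proof}

\section{Quasi-K\"ahler groups with few relations}
\label{sect:gap}

\subsection{Proof of Theorem \ref{thm:gap}}

Let $G=\pi_1(X)$, with $X$ quasi-K\"ahler, and assume $\m(G)$ is not standard.
Then $n\ge2$, since otherwise $\m(G)$ would be free.

\subsubsection*{Step 1}
Suppose $X$ has no pencil. By Theorem \ref{thm:arapura}, the module $\B$ has
finite length. If $n\ge3$, Proposition \ref{prop:syz} gives $r\ge2n-3$. It also
gives $r\ge4$, because $\m(\Z^3)$ is standard. So it remains to exclude $n=2$.

In that case, take the presentation from Theorem \ref{thm:morgan}, with
generators $u,v$. If both have bidegree $(1,1)$, every relator is a multiple of
$[u,v]$, and $\m(G)$ is free or abelian. Otherwise, $u$ and $v$ have bidegrees
$(1,0)$ and $(0,1)$. Each relator is then a multiple of one of
\[
[u,v],\quad [u,[u,v]],\quad [v,[u,v]],\quad [u,[v,[u,v]]].
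\]
By \S\ref{subsec:alex}, the complexification of $\B$ is the quotient of
$\C[[u,v]]$ by the corresponding subset of $\{1,u,v,uv\}$. Since it has finite
length, this subset contains $1$, or both $u$ and $v$. So $\m(G)$ is abelian, or
is the $3$-dimensional Heisenberg algebra $\m(\tPi_1)$. All these algebras are
standard, a contradiction.

\subsubsection*{Step 2}
Now suppose $X$ has a pencil $f\colon X\to C$. If $a\le1$, then $\dim\kk\le1$,
and $\kk$ is central by nilpotence. By \S\ref{subsec:standard}, the algebra
$\m(G)$ would be standard. Hence $a\ge2$. Then $h^0\ge1$, and \eqref{eq:n} gives
$n\ge3$. Moreover, all five terms on the right side of \eqref{eq:r2n} are
non-negative, so $r\ge2n-4$.

Assume equality holds, so that the five terms vanish. From $h^0=a$, we see that
$\cc$ acts trivially on $H^1(\kk)$. Thus $h^2=a\delta$, and $h^2=\delta$ forces
$\delta=0$. Therefore $\cc$ is free of rank $x+1$, and \eqref{eq:ext} splits.
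As $e=0$, the algebra $\kk$ is free of rank $a$. Finally, $n=a+(x+1)$ and
$(x-1)(a-2)=0$, so the two ranks are $2$ and $n-2$.

\subsubsection*{Step 3}
We still have to exclude the case $n=3$, $r\le3$, in the presence of a pencil.
Here \eqref{eq:rn} forces $r=3$, $x=1$, $a=2$, and $e=0$. Since $\chi(C)$ is
odd, $\delta=0$, and then $h^0=1$ by \eqref{eq:n}. So $\m(G)=\kk\rtimes\cc$, with
both factors free of rank $2$, and with a non-trivial nilpotent action on
$\kk/[\kk,\kk]$.

Choose generators $s,t$ of $\cc$ such that $t$ acts trivially on
$\kk/[\kk,\kk]$, and choose $u\in\kk$ such that $u$ and $v=[s,u]$ generate $\kk$.
Then $\m(G)$ is generated by $s,t,u$, with three relations expressing $[t,u]$,
$[s,v]$, and $[t,v]$ as elements of $[\kk,\kk]$. The only quadratic term in these
relations is $[t,u]$. Hence $q(G)=1$.

Since $q(G)\ne r(G)$, the space $H^1(X)$ is not purely of type $(1,1)$. So its
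weight one part $W_1$ has dimension $2$, and $H^1(X)/W_1$ has dimension $1$.
The curve $C$ is a thrice-punctured sphere or a once-punctured torus, so
$f^*H^1(C)$ is a pure Hodge substructure of dimension $2$. It must be $W_1$.
As $H^2(C)=0$, the cup product vanishes on $\bigwedge^2W_1$. Its image is thus a
quotient of $W_1\otimes(H^1(X)/W_1)$, which is pure of weight $3$. A Hodge
structure of odd weight has even dimension, contradicting $q(G)=1$.

\subsubsection*{Step 4}
The quasi-projective group $\Z\times\tPi_1$ has $n=3$ and $r=4$. For $n\ge4$, the
quasi-projective group $F_2\times F_{n-2}$ has $r=q=2n-4$. By \eqref{eq:table},
none of these has standard Malcev completion. Thus the bound is sharp.
\hfill\qed

\subsection{A canonical pencil}

The proof gives a geometric statement, which we will need in
Section \ref{sect:prof}.

\begin{corollary}
\label{cor:pencil}
Let $X$ be a quasi-K\"ahler manifold, with fundamental group $G$. Suppose
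$b_1(G)\ge5$ and $r(G)\le b_1(G)$. Then $X$ has exactly one pencil. The kernel
$\kk$ in \eqref{eq:ext} is the center of $\m(G)$, and $\dim\kk\le1$.
\end{corollary}

\begin{proof}
We have $r<2n-4$. By Proposition \ref{prop:syz} and Theorem \ref{thm:arapura},
there is a pencil. By \eqref{eq:r2n}, every pencil has $a\le1$, so its kernel
$\kk$ is central, of dimension at most one. By Lemma \ref{lem:commute}, $\kk$ is
the whole center. Thus $f^*H^1(C)$, the annihilator of the center, does not depend
on $f$. Uniqueness now follows from Theorem \ref{thm:arapura}.
\end{proof}

\section{Malcev completions of $3$-manifold groups}
\label{sect:3m}

\subsection{Two constraints}

\begin{lemma}
\label{lem:3m}
Let $M$ be as in Theorem \ref{thm:main}, and let $\pi=\pi_1(M)$.
\begin{enumerate}
\item \label{l1}
We have $r(\pi)\le b_1(\pi)$. The inequality is strict unless $M$ is closed and
orientable.
\item \label{l2}
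If $M$ is closed and orientable, then $q(\pi)$ is the codimension of the radical
$\{y\in H^1(M,\Q)\mid y\cup H^1(M,\Q)=0\}$. If also $b_1(\pi)=4$, then $q(\pi)\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:coh}, $r(\pi)\le b_2(M)$. If $M$ is closed and orientable, then
$b_2(M)=b_1(M)$. Otherwise $b_3(M)=0$, and so
\[
1-b_1(M)+b_2(M)=\chi(M)=\tfrac12\chi(\partial M)\le0.
\]
This proves \eqref{l1}.

For \eqref{l2}, set $V=H^1(M,\Q)$, and let $\mu$ be the triple cup-product form
on $V$. By Poincar\'e duality, the cup product is the map $\bigwedge^2V\to V^*$
defined by $\mu$. Its transpose $V\to\bigwedge^2V^*$ has the radical as its kernel.
Finally, a $3$-form in four variables is the contraction of a volume form with a
vector, so its radical is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The listed groups are quasi-projective, by \S\ref{subsec:standard}. Conversely,
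suppose $\m(\pi)\cong\m(G)$, with $G$ quasi-K\"ahler.

Assume first that this algebra is not standard. Theorem \ref{thm:gap} and
Lemma \ref{lem:3m}\eqref{l1} give $\max\{4,2n-4\}\le r\le n$. Hence $n=r=4$, and
$M$ is closed and orientable. By the equality case of Theorem \ref{thm:gap},
$\m(\pi)$ has generators $t_1,t_2,u_1,u_2$ and relations $[t_i,u_j]=w_{ij}$, where
each $w_{ij}$ is a commutator series in $u_1,u_2$. The four quadratic parts are
independent. So $q(\pi)=4$, contrary to Lemma \ref{lem:3m}\eqref{l2}.

Thus $\m(\pi)$ is standard. For the groups $\Pi_g$ and $\Z\times F_k$, with
$g,k\ge1$, the radical of the cup product is zero, while $q<n$. By
Lemma \ref{lem:3m}\eqref{l2}, they are excluded when $M$ is closed and orientable.
For the groups $F_0$, $\Z\times\Pi_g$, and $\tPi_g$, we have $r=n$. By
Lemma \ref{lem:3m}\eqref{l1}, they are excluded in all other cases.
\hfill\qed

\medskip

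The first list is realized by $\#^kS^1\times S^2$ and by circle bundles over
$\Sigma_g$. The second is realized by handlebodies, by products of $S^1$ with
planar surfaces, and by $\Sigma_g\times[0,1]$.

\begin{example}
Let $M$ be the connected sum of the Heisenberg nilmanifold and $S^1\times S^2$.
Its Malcev Lie algebra is $\langle u,v,t\mid[u,[u,v]],[v,[u,v]]\rangle$. This
presentation has the shape required by Theorem \ref{thm:morgan}, and the group is
not $1$-formal, so \cite[Theorem 1.1]{DPS} does not apply. But $(n,r,q)=(3,2,0)$
does not appear in \eqref{eq:table}. Hence no quasi-K\"ahler group has this Malcev
completion.
\end{example}

\subsection{Projective planes in the boundary}

With boundary projective planes allowed, the problem becomes that of describing
the Malcev completions of all quasi-K\"ahler groups.

\begin{prop}
\label{prop:rp2}
For every finitely presented group $G$, there is a compact $3$-manifold $M$, all of
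whose boundary components are projective planes, such that $\m(\pi_1(M))\cong\m(G)$.
\end{prop}

\begin{proof}
By a theorem announced by Aitchison and proved by Panov and Petrunin \cite{PP},
$G$ is the fundamental group of the quotient of a closed, oriented $3$-manifold by
an involution with isolated fixed points. The singular points of the quotient have
neighborhoods which are cones over $\RP^2$. Remove the open cones to obtain $M$.
By the van Kampen theorem, $G$ is obtained from $\pi_1(M)$ by killing elements of
order at most two.
\end{proof}

\section{Profinite completions}
\label{sect:prof}

In Theorem \ref{thm:prof}, the implications
\eqref{p3}$\Rightarrow$\eqref{p2}$\Rightarrow$\eqref{p1} are clear. We prove
\eqref{p4}$\Rightarrow$\eqref{p3} in \S\ref{subsec:real}, and
\eqref{p1}$\Rightarrow$\eqref{p4} in \S\ref{subsec:obstr}.

\subsection{Facts on $3$-manifold groups}

Let $M$ be a compact $3$-manifold, with fundamental group $\pi$. Besides
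geometrization, we use the following results. The first three rest on the work
of Agol, Wise, Przytycki--Wise, and others; see \cite{AFW} for proofs and full
attributions.

\begin{enumerate}
\item[(F1)] The group $\pi$ is residually finite, virtually torsion-free, and good.
In particular, $H^*(\wh\pi,\F_2)\cong H^*(\pi,\F_2)$.
\item[(F2)] Either $\pi$ has finite-index subgroups with arbitrarily large $b_1$,
or it is virtually abelian, or it is virtually a lattice in Nil or Sol.
\item[(F3)] Let $M$ be orientable and aspherical, with empty or toroidal boundary.
If $M$ is not a closed graph manifold, then $\pi$ is virtually residually
torsion-free nilpotent. If $\pi$ has non-trivial center, then $M$ is Seifert fibered.
\item[(F4)] A closed graph manifold which is not geometric has a finite cover whose
JSJ pieces are products of $S^1$ with orientable surfaces of genus at least $2$
\cite[Lemma 2.1]{KL}.
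\item[(F5)] A closed, oriented, hyperbolic $3$-manifold has a finite cover mapping
with degree $2$ onto any given closed, oriented $3$-manifold \cite[Theorem 1.1]{Sun}.
\item[(F6)] If $M$ is orientable and irreducible, the fundamental group of an
incompressible boundary component is separable in $\pi$ \cite{LN}.
\end{enumerate}

\subsection{Realization}
\label{subsec:real}

The constructions here are variants of those in \cite{BM}; we include them so as
to cover non-orientable manifolds. Suppose $\pi$ acts holomorphically on a simply
connected complex manifold $Y$. Suppose also that a normal subgroup $\pi_0$ of
finite index acts freely and properly, that $Y/\pi_0$ is quasi-projective, and that
$\Phi=\pi/\pi_0$ acts on it algebraically. By a theorem of Serre, $\Phi$ acts freely
on a simply connected, smooth projective variety $W$. Then $(Y\times W)/\pi$ is a
smooth quasi-projective variety with fundamental group $\pi$. So it is enough to
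find such a $Y$.

If $\pi$ is virtually abelian, take $\pi_0=\Z^d$. Since $H^2(\Phi,\Q^d)=0$, the
translation action of $\pi_0$ on $Y=\C^d$ extends to an affine action of $\pi$,
and $\Phi$ acts algebraically on $Y/\pi_0=(\C^*)^d$.

Otherwise, let $\pi\surj\Gamma$ be as in \eqref{p4}, with kernel $K$. The group
$\Gamma$ is not virtually cyclic, so it is a lattice of orientation-preserving
isometries of $\Omega$, the Euclidean or hyperbolic plane. Choose $\pi_0$
torsion-free, with torsion-free image $\Gamma_0$, and put $C_0=\Omega/\Gamma_0$
and $Z=K\cap\pi_0$. If $Z=1$, take $Y=\Omega$. If not, then $Z\cong\Z$, and we may
assume $Z$ is central in $\pi_0$. Let $\sigma\colon\pi/Z\to\{\pm1\}$ be the
conjugation action on $Z$.

Suppose $C_0$ is compact. We have $H^2(\Gamma_0,\OO(\Omega))=H^2(C_0,\OO)=0$. By
transfer, the class of the extension $Z\to\pi\to\pi/Z$ dies in the $\sigma$-twisted
cohomology with coefficients in $\OO(\Omega)\supset\Z$. This gives an action of
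$\pi$ on $Y=\Omega\times\C$ of the form
\[
\gamma\cdot(z,w)=(\gamma z,\ \sigma(\gamma)w+\varphi_\gamma(z)),
\]
with $\varphi_\gamma$ holomorphic, and with $Z$ acting by integer translations.
The quotient $Y/\pi_0$ is a principal $\C^*$-bundle over $C_0$. The action of
$\Phi$ extends to the associated $\mathbb{P}^1$-bundle, and so it is algebraic.

Suppose $C_0$ is not compact. Then $\pi/Z$ is virtually free, and the extension
class already dies with coefficients in $\Q$. So the $\varphi_\gamma$ may be taken
to be rational constants. After shrinking $\pi_0$, they are integers for
$\gamma\in\pi_0$. Then $Y/\pi_0=C_0\times\C^*$, with $\Phi$ acting algebraically on
each factor. This proves \eqref{p4}$\Rightarrow$\eqref{p3}.

\subsection{The main implication}
\label{subsec:obstr}

Let $G=\pi_1(X)$, with $X$ quasi-K\"ahler, and identify $\wh\pi$ with $\wh G$.
Finite-index subgroups $\pi'\le\pi$ correspond to finite-index subgroups
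$G'\le G$ with the same profinite completion, and thus to finite covers $X'\to X$.
These covers are quasi-K\"ahler \cite[Lemma 4.1]{AN}. Their deck transformations
extend meromorphically, since they act on the normalization of $\ol X$ in $X'$.
Fix a prime $p$. By \S\ref{subsec:pres},
\begin{equation}
\label{eq:qp}
\m(\pi')\otimes\Q_p\cong\m(G')\otimes\Q_p.
\end{equation}
When $\pi'$ is normal, this isomorphism is compatible with conjugation by $\wh\pi$.
We may assume $\pi$ is not virtually abelian, and we go through the remaining cases
of (F2).

\subsubsection*{Step 1}
The group $\pi$ is not virtually a lattice in Sol. The argument is an adaptation of
one by Arapura and Nori \cite{AN}. Passing to a cover, suppose
$\pi=\Z^2\rtimes\Z$, with hyperbolic monodromy. All finite-index subgroups of $\pi$,
and hence of $G$, have $b_1=1$.

Then $H^1(X)$ has type $(1,1)$, so an integral generator is represented by a
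logarithmic $1$-form. Integrating this form gives a holomorphic map $X\to\C^*$
which is meromorphic on $\ol X$. Its Stein factorization is an admissible map onto
a curve with $b_1=1$, that is, onto $\C^*$. Let $N$ be the normal subgroup from
Lemma \ref{lem:fiber}. The quotient $G/N$ is a free product of $\Z$ with finite
cyclic groups. Its finite-index subgroups have $b_1=1$, so $G/N=\Z$.

The closure of $N$ in $\wh\pi$ is the kernel of an epimorphism onto $\wh\Z$, and
thus equals $\wh\Z^2$. As $N$ is finitely generated, $H_1(N,\Q)\ne0$. Let $t\in G$
lift a small loop around $0\in\C$. Its action on $H_1(N,\Q)$ is a quotient of the
local monodromy on $H_1(F,\Q)$, which is quasi-unipotent by the monodromy theorem.
So some power $t^m$ acts unipotently. Then $N\rtimes\langle t^m\rangle$ has
$b_1\ge2$, a contradiction.

\subsubsection*{Step 2}
Suppose a normal, finite-index subgroup $\pi_0$ is a lattice in Nil, with center $Z$.
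By \eqref{eq:qp}, we have $b_1(G_0)=r(G_0)=2$ and $q(G_0)=0$. By
Theorem \ref{thm:morgan}, $H^1(X_0)$ is pure of weight one. The deck group preserves
the Hodge decomposition, so it acts on $H^1(X_0)$ with determinant $1$. Hence $\pi$
acts on $\pi_0/Z\cong\Z^2$ with determinant $1$. It follows that $\pi/Z$ acts on the
plane, with finite kernel, as an orientation-preserving crystallographic group.
Thus \eqref{p4} holds.

\subsubsection*{Step 3}
From now on, $\pi$ has finite-index subgroups with arbitrarily large $b_1$. Choose a
torsion-free, normal subgroup $\pi_0$ of finite index, with $b_1(\pi_0)\ge5$, which
is the fundamental group of a compact, orientable $3$-manifold $M_0$ without boundary
spheres. By Lemma \ref{lem:3m}\eqref{l1} and \eqref{eq:qp}, Corollary \ref{cor:pencil}
applies to every finite-index subgroup $G'$ of $G_0$.

Let $f\colon X_0\to C_0$ be the unique pencil. Realize its orbifold group as a lattice
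$\Gamma_0\subset\Aut(\HH)$, where $\HH$ is the upper half-plane and $\HH/\Gamma_0=C_0$.
By uniqueness, the deck group $G/G_0$ acts on $C_0$, making $f$ equivariant and
preserving the multiplicities. Lifting to universal covers, we extend
$G_0\surj\Gamma_0$ to an exact sequence
\[
1\to N\to G\to\Gamma\to1,
\]
where $\Gamma\subset\Aut(\HH)$ contains $\Gamma_0$ with finite index. Let $\ol N$ be
the closure of $N$ in $\wh G$, so that $\wh G/\ol N=\wh\Gamma$.

Let $G'\le G_0$ have finite index, with image $\Gamma'\le\Gamma_0$. Then $f$ lifts to
a map $X'\to C'=\HH/\Gamma'$. This map is a pencil. Indeed, $\chi(C')<0$, and both the
components of a generic fiber of $X'\to C_0$ and the points of $C'$ below them are
indexed by the cosets of $\Gamma'$ in $\Gamma_0$. By Corollary \ref{cor:pencil},
\begin{equation}
\label{eq:center}
\m(G')/\text{center}=\m(\Gamma')=\m(\pi_1(C')),
\end{equation}
and the center has dimension at most one.

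\subsubsection*{Step 4}
Suppose $\ol N$ is finite. We claim $\pi$ is virtually free or virtually a closed
surface group.

Choose $\pi'\le\pi_0$ whose closure meets $\ol N$ trivially, and such that $\Gamma'$
is torsion-free. Then $\wh{\pi'}\cong\wh{\Gamma'}$, and $\Gamma'$ is a free group or
a surface group. By (F1), every retract $P$ of a finite-index subgroup of $\pi'$
satisfies
\begin{equation}
\label{eq:retract}
H^3(P,\F_2)=0,\qquad \dim H^2(P,\F_2)\le1.
\end{equation}
Cutting along spheres and disks, write $\pi'$ as the free product of a free group and
non-trivial groups $\pi_1(Y_i)$, with each $Y_i$ compact, orientable, aspherical, and
with incompressible boundary. If there is no $Y_i$, we are done.

By \eqref{eq:retract}, $Y_1$ is not closed. If a boundary subgroup had infinite index,
(F6) would give a finite cover of $Y_1$ with at least three boundary components, and
so with $b_2\ge2$. This contradicts \eqref{eq:retract}. Hence the torsion-free group
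$\pi_1(Y_1)$ is virtually a closed surface group, and so it is a closed surface group.
If $\pi'$ had another non-trivial free factor, the kernel of a map onto a non-trivial
finite quotient of that factor would retract onto $\pi_1(Y_1)*\pi_1(Y_1)$. This again
contradicts \eqref{eq:retract}, and the claim follows.

\subsubsection*{Step 5}
Suppose $\ol N$ is infinite. We claim $M_0$ is finitely covered by a Seifert manifold.

Take a descending chain of finite-index normal subgroups $\pi_i\le\pi_0$, whose closures
$U_i$ have trivial intersection. By \eqref{eq:center}, $b_1(\pi_i)\le b_1(\Gamma_i)+1$,
which is bounded by a constant times $[\Gamma:\Gamma_i]$. Since
$[\pi:\pi_i]=[\Gamma:\Gamma_i]\,[\ol N:\ol N\cap U_i]$, we get $b_1(\pi_i)=o(m_i)$,
where $m_i=[\pi_0:\pi_i]$. If $\chi(M_0)<0$, then $b_1(\pi_i)\ge m_i$. If $\pi_0$ is a
non-trivial free product, its factors are infinite, and the quotient of the Bass--Serre
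tree by $\pi_i$ has $m_i$ edges and $o(m_i)$ vertices. Both are impossible. So $M_0$ is
aspherical, with empty or toroidal boundary.

We use two consequences of \eqref{eq:qp} and \eqref{eq:center}, valid for each
finite-index subgroup $\pi'\le\pi_0$. First, by Lemma \ref{lem:commute}, commuting
elements of $\cc'=(\m(\pi')\otimes\Q_p)/\text{center}$ are linearly dependent. Second,
by \S\ref{subsec:standard}, both $\m(\pi')\otimes\Q_p$ and $\cc'$ have the following
property:
\begin{equation}
\label{eq:hyp}
\text{\em the cup product has rank at most one on some hyperplane in $H^1$.}
\end{equation}
Assume $M_0$ is not Seifert fibered. It is not a Sol manifold, since $b_1\ge5$.
There are three possibilities.

(a) {\em $M_0$ is closed and hyperbolic.} By (F5), some finite cover $M'$ maps with
non-zero degree to $T^3\#T^3$, whose rational cohomology ring thus embeds in that of
$M'$. A hyperplane in $H^1(M',\Q_p)$ meets each copy of $H^1(T^3,\Q_p)$ in dimension at
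least $2$. So the cup product has rank at least $2$ on it, contradicting \eqref{eq:hyp}.

(b) {\em $M_0$ is a closed, non-geometric graph manifold.} Take a cover $M'$ as in (F4).
Passing to a double cover if needed, we may assume it has at least two pieces. Let $g_v$
be the genus and $h_v$ the fiber class of the piece $v$. Killing the groups of the JSJ
tori in $\pi'$ gives a group $\Pi$, the free product of a free group and all the
$\Pi_{g_v}$. In each torus, the two adjacent fibers generate a subgroup of finite index.
Thus $\m(\Pi)$ is the quotient of $\m(\pi')$ by the elements $\log h_v$.

The surjection of $\m(\pi')\otimes\Q_p$ onto the centerless algebra
$\m(\Pi_{g_v})\otimes\Q_p$ factors through $\cc'$. So the piece $v$ has non-abelian image
in $\cc'$. This image commutes with $\log h_v$, whence $\log h_v=0$ in $\cc'$. Therefore
$\m(\Pi)\otimes\Q_p$ is either $\m(\pi')\otimes\Q_p$ or $\cc'$, and it satisfies
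\eqref{eq:hyp}. But a hyperplane meets each $H^1(\Pi_{g_v},\Q_p)$ in dimension at least
$2g_v-1>g_v$, so in a subspace which is not isotropic. The cup product has rank at least
$2$ on the hyperplane, a contradiction.

(c) {\em $M_0$ is neither closed hyperbolic nor a closed graph manifold.} By (F3), some
$\pi'$ is residually torsion-free nilpotent, and so embeds in $\exp\m(\pi')$. A boundary
torus or a JSJ torus gives a subgroup $\langle u,v\rangle\cong\Z^2$ of $\pi'$. The images
of $\log u$ and $\log v$ in $\cc'$ commute, so $i\log u+j\log v$ is central for some
non-zero $(i,j)\in\Q_p^2$. Centrality is a system of linear equations over $\Q$, so we may
take $(i,j)\in\Z^2$. Then $u^iv^j$ is a non-trivial central element of $\pi'$. By (F3), the
corresponding cover is Seifert fibered. This proves the claim.

\subsubsection*{Step 6}
By Steps 4 and 5, we may shrink $\pi_0$ so that its center $Z$ is trivial or infinite
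cyclic, and $\Lambda_0=\pi_0/Z$ is the fundamental group of an orientable surface with
$\chi<0$. (We shrink $G_0$ and $\Gamma_0$ accordingly, and put $C_0=\HH/\Gamma_0$.) Let $K$
be the kernel of the conjugation action $\pi\to\Aut(\Lambda_0)$, and $\Lambda$ its image.
Since $K\cap\pi_0=Z$, the group $K$ is finite or virtually cyclic. It remains to show that
$\Lambda$ is the group of an orientable $2$-orbifold.

We first prove that $\wh\Lambda\cong\wh\Gamma$. Let $\pi'\le\pi_0$ be normal of finite index
in $\pi$, with closure $U$ and with image $\Lambda'\le\Lambda$. By Lemma \ref{lem:commute},
$\m(\pi')/\text{center}=\m(\Lambda')$. From \eqref{eq:qp} and \eqref{eq:center}, we obtain an
equivariant isomorphism
\begin{equation}
\label{eq:lamgam}
\m(\Lambda')\otimes\Q_p\cong\m(\Gamma')\otimes\Q_p.
\end{equation}
In particular, $H_1(\Lambda',\Q_p)\cong H_1(C',\Q_p)$, as representations of $\wh\pi/U$.

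Roots are unique in $\Lambda_0$, so $\Lambda'$ has trivial centralizer in $\Lambda$, and
$\Lambda/\Lambda'$ embeds in $\Out(\Lambda')$. Finite groups of outer automorphisms of free
groups and orientable surface groups act faithfully on $H_1$. So the kernel of our
representation is $\ol KU/U$. On the other hand, $\Gamma/\Gamma'$ is a group of automorphisms
of $C'$. It acts faithfully on $H_1(C')$, for a non-trivial element acting trivially would have
Lefschetz number $\chi(C')<0$. So the kernel is also $\ol NU/U$. Intersecting over all $U$, we
find that $\ol K=\ol N$, and so $\wh\Lambda\cong\wh\Gamma$.

Suppose $C_0$ is compact. By \eqref{eq:lamgam}, $\Lambda_0$ is a closed surface group. Moreover,
$\Lambda$ acts trivially on $H^2(\Lambda_0,\Q)$, because $G$ acts holomorphically on $C_0$.
By Kerckhoff's solution of the Nielsen realization problem \cite{Ke}, $\Lambda$ is a cocompact
Fuchsian group, as required.

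Suppose $C_0$ is not compact. Then $\Lambda_0$ is free, $\Gamma$ is a free product of cyclic
groups, and $\Lambda$ embeds in $\wh\Gamma$. By Herfort and Ribes \cite{HR}, a finite subgroup of
a profinite free product is conjugate into a factor, and the centralizer of a non-trivial element
of a factor lies in that factor. Hence the finite subgroups of $\Lambda$ are cyclic, and the
non-trivial ones have finite normalizers.

Being virtually free, $\Lambda$ is the fundamental group of a finite graph of finite groups
\cite{KPS}. We may assume the group of each non-loop edge is a proper subgroup of both adjacent
vertex groups. As the vertex groups are cyclic, the group of a non-loop edge is central in an
infinite amalgam, and the group of a loop is normalized by its stable letter. So all edge groups
are trivial. Therefore $\Lambda$ is a free product of cyclic groups, which is the fundamental group
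of a non-compact, orientable $2$-orbifold. This completes the proof of Theorem \ref{thm:prof}.
\hfill\qed

\end{document}
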